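\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\MoM}{\textnormal{MoM}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Vol}{\mathsf{Vol}}

\title{\large \bf MOMENTS OF MOMENTS OF CHARACTERISTIC POLYNOMIALS OF RANDOM UNITARY MATRICES AS SUMS OF SQUARES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Assiotis and Keating on the large $N$ behaviour of the integer moments of moments of the characteristic polynomial of an $N\times N$ Haar unitary matrix. Each such moment is the squared $L^2$ norm of a single polynomial, and the coefficients of this polynomial count Gelfand-Tsetlin patterns. The only result we quote is Weyl's integration formula. We recover the error term and the description of the leading coefficient as a volume, together with explicit two-sided bounds for finite $N$.
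\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $U$ be a Haar distributed element of the unitary group $\mathbb{U}(N)$ and write $P_N(U,\theta)=\det(I-Ue^{-\mathrm{i}\theta})$. The moments of moments of $P_N$ are the numbers
\begin{align*}
\MoM_N(k,\beta)=\mathbb{E}\big[Z^k\big], \qquad \textnormal{where } \ Z=\frac{1}{2\pi}\int_0^{2\pi}|P_N(U,\theta)|^{2\beta}\,d\theta .
\end{align*}
The purpose of this note is to prove the following theorem from first principles.

\begin{thm}\label{MainTheorem}
Let $k,\beta\in\mathbb{N}$ and $d=k^2\beta^2-k+1$. Let $\mathfrak{c}(k,\beta)$ be the volume of the polytope $\V\subset\mathbb{R}^d$ of pairs of constrained Gelfand-Tsetlin patterns in Definition \ref{DefPolytope}; it is given explicitly in Section 4. Then $\mathfrak{c}(k,\beta)>0$ and, for every $N\ge k^2\beta^2$,
\begin{align}\label{Bounds}
\mathfrak{c}(k,\beta)\left(N-k^2\beta^2\right)^d\le \MoM_N(k,\beta)\le \mathfrak{c}(k,\beta)\left(N+k^2\beta^2\right)^d .
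\end{align}
In particular, for fixed $k$ and $\beta$,
\begin{align}\label{Asymptotics}
\MoM_N(k,\beta)=\mathfrak{c}(k,\beta)N^{k^2\beta^2-k+1}+O\left(N^{k^2\beta^2-k}\right).
\end{align}
\end{thm}

Formula (\ref{Asymptotics}), with the same polytope, is the main theorem of Assiotis and Keating \cite{AK}. Our proof starts from the observation that $Z$ is the modulus of a polynomial in the eigenvalues of $U$. This makes $\MoM_N(k,\beta)$ a squared norm, which can be computed by expanding a determinant and applying Pythagoras' theorem.

\begin{rmk}
It is also known that $N\mapsto\MoM_N(k,\beta)$ is a polynomial, see \cite{BK} and also \cite{AEN}. We neither use nor reprove this.
\end{rmk}

\subsection{Historical overview}

The exponent in (\ref{Asymptotics}) was predicted by Fyodorov and Keating \cite{FK} in their study of the maximum of $|P_N|$. For $k=1$ there is an exact formula, due to Keating and Snaith \cite{KS}. The case $k=2$ follows from the Riemann-Hilbert analysis of Claeys and Krasovsky \cite{CK}, and also from the work of Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR}, where a lattice point count already appears. Bailey and Keating \cite{BK} treated all $k,\beta\in\mathbb{N}$ by multiple contour integrals, and the constant was then identified as a volume in \cite{AK}.

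Several other approaches followed. Barhoumi-Andr\'eani \cite{BA} rederived the leading term using reproducing kernels and a local limit theorem. Fahs \cite{Fahs} found the order of growth for real $\beta$ from uniform asymptotics of Toeplitz determinants. Recently Assiotis and Najnudel \cite{AN} proved the prediction for real exponents and all circular beta ensembles, by means of a stochastic zeta function. These methods reach further than ours, but they need substantially more analysis.

The simplest earlier proof that we know is that of \cite{AK}, with its combinatorial part in the streamlined form given by Assiotis \cite[Section 2]{A}. It quotes the formula of Bump and Gamburd \cite{BG}, which expresses a correlation of characteristic polynomials as a Schur polynomial in $2k\beta$ variables. It then quotes the expansion of that polynomial over patterns of depth $2k\beta$, removes two frozen triangles from each pattern, and relabels the remaining entries. The error term in \cite{AK} comes from a general theorem on lattice points in convex bodies.

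We count the same lattice points, but none of those steps is needed: the free entries are the only ones that ever appear. The count is then estimated by placing one cube inside a dilate of $\V$, which gives the error term and the positivity of $\mathfrak{c}(k,\beta)$ at the same time. (Positivity is not new, see \cite[Theorem 1.1]{A}.)

The tools are classical. Lemma \ref{Step} is Pieri's rule for elementary symmetric polynomials \cite[Chapter I]{Macdonald}, with its usual proof by alternants. Iterating it gives the dual Cauchy identity, which is combined with orthogonality in \cite{BG}. It also describes one step of the vicious walkers that Forrester and Gamburd \cite[Section 4]{FG} relate to unitary averages. For $k=2$, Proposition \ref{Square} appears in \cite[Section 1.1]{BK}, as the link with the integral studied in \cite{KRRR}. Counting lattice points by unit cubes goes back to Gauss. Our contribution is to notice that the squared norm representation holds for every $k$ and leads directly to the polytope of \cite{AK}.

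\subsection{Organization of the paper}

Section 2 writes $\MoM_N(k,\beta)$ first as a squared norm and then as a number of lattice points. Section 3 estimates this number and completes the proof of Theorem \ref{MainTheorem}. Section 4 expresses the volume as an explicit integral.

\section{A combinatorial representation}

Fix $k,\beta,N\in\mathbb{N}$ and put $n=k\beta$ and $q=\lfloor k/2\rfloor$. We write $\s(x)$ for the sum of the coordinates of a vector $x$.

\subsection{Preliminaries on Gelfand-Tsetlin patterns}

For $x\in\mathbb{R}^m$ and $y\in\mathbb{R}^{m+1}$, the interlacing relation $x\prec y$ means that
\begin{align*}
y_1\ge x_1\ge y_2\ge\cdots\ge x_m\ge y_{m+1}.
\end{align*}
For $m=0$ it is no condition.

\begin{defn}
A Gelfand-Tsetlin pattern of depth $n$ is a chain $x^{(1)}\prec\cdots\prec x^{(n)}$ of rows $x^{(m)}\in\mathbb{R}^m$. Its top row is $x^{(n)}$. For $L>0$, we call the pattern $L$-balanced if its entries lie in $[0,L]$ and
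\begin{align}\label{Constraint}
\s\big(x^{(2\beta j)}\big)=j\beta L,\qquad j=1,\dots,q .
\end{align}
An $L$-balanced pair is an ordered pair of $L$-balanced patterns with the same top row.
\end{defn}

Counting the top row once, a pair has $n^2$ entries. Exactly $k-1$ of its rows are subject to (\ref{Constraint}): there are $2q$ of them if $k$ is odd, and $2q-1$ if $k$ is even, because then the shared row is among them. The last entry of each constrained row is determined by the others. We call the remaining $n^2-(k-1)=d$ entries of the pair \emph{free}.

\begin{defn}\label{DefPolytope}
$\V\subset[0,1]^d$ is the convex polytope formed by the vectors of free entries of all $1$-balanced pairs, and $\mathfrak{c}(k,\beta)$ is its Lebesgue measure.
\end{defn}

By scaling, $L\V$ parametrizes the $L$-balanced pairs. If the free entries of an $N$-balanced pair are integers, then by (\ref{Constraint}) all its entries are. Hence $N\V\cap\mathbb{Z}^d$ parametrizes the $N$-balanced pairs of integer patterns.

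\begin{rmk}
Write the $2n-1$ rows of a pair along the antidiagonals of an $n\times n$ matrix, each with its smallest entry at the lower left. This identifies $\V$, up to the order of the coordinates, with the region $\V_{(k,\beta)}$ of \cite[Section 3]{AK}. The description by pairs is the one used in \cite[Section 4]{AK} and \cite{A}.
\end{rmk}

\subsection{Squared norm representation}

Let $z_1,\dots,z_N$ be the eigenvalues of $U$, and define
\begin{align*}
Q(w)=\prod_{i=1}^N(1+wz_i),\qquad Y=\textnormal{the coefficient of } w^{\beta N} \textnormal{ in } Q(w)^{2\beta}.
\end{align*}
Both are symmetric polynomials in $z_1,\dots,z_N$.

\begin{prop}\label{Square}
Let $F=Y^q$ if $k$ is even, and $F=Y^qQ(1)^\beta$ if $k$ is odd. Then $\MoM_N(k,\beta)=\mathbb{E}|F|^2$.
\end{prop}

\begin{proof}
$Z$ is the average of $|Q(w)|^{2\beta}$ over the circle $|w|=1$. On this circle $\overline{Q(w)}=w^{-N}(\det U)^{-1}Q(w)$, so
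\begin{align*}
|Q(w)|^{2\beta}=(\det U)^{-\beta}\,w^{-\beta N}Q(w)^{2\beta}.
\end{align*}
Averaging gives $Z=(\det U)^{-\beta}Y$. Since $Z\ge0$, we get $Z=|Y|$, which settles the case of even $k$.

If $k=2q+1$, then $\mathbb{E}[Z^k]$ is the average over $w$ of $\mathbb{E}\left[Z^{2q}|Q(w)|^{2\beta}\right]$. The map $U\mapsto wU$ preserves both $Z$ and Haar measure, so this expectation does not depend on $w$. Take $w=1$.
\end{proof}

\subsection{Lattice point representation}

Let $\mathsf{S}_m$ be the set of integer vectors $\lambda$ with $N\ge\lambda_1\ge\cdots\ge\lambda_m\ge0$, and let $\mathsf{S}_0=\{\emptyset\}$. The conjugate of $\lambda$ is given by $\lambda'_j=\#\{a:\lambda_a\ge j\}$ for $1\le j\le N$. Conjugation preserves $\s$ and maps $\mathsf{S}_m$ bijectively onto the integer vectors with $m\ge\lambda'_1\ge\cdots\ge\lambda'_N\ge0$. For $\lambda\in\mathsf{S}_m$ and $\mu\in\mathsf{S}_{m+1}$, the inequalities $\mu_a\ge\lambda_a$ (for all $a$) are equivalent to $\mu'_j\ge\lambda'_j$ (for all $j$), and $\lambda_a\ge\mu_{a+1}$ to $\lambda'_j\ge\mu'_j-1$. Thus
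\begin{align}\label{Conjugate}
\lambda\prec\mu\iff\mu'-\lambda'\in\{0,1\}^N .
\end{align}

For $\lambda\in\mathsf{S}_m$ and a polynomial $g$ in $z_1,\dots,z_N$, put
\begin{align*}
D_\lambda=\det\Big[z_i^{\lambda'_j+N-j}\Big]_{i,j=1}^N,\qquad \|g\|^2=\frac{1}{N!}\int_{\mathbb{T}^N}|g|^2,
\end{align*}
where the torus $\mathbb{T}^N$ carries the uniform probability measure. For fixed $m$ the $D_\lambda$ are orthonormal: each is a signed sum of $N!$ distinct monomials, and no two have a monomial in common. Moreover $D_\emptyset$ is the Vandermonde determinant, so Weyl's integration formula \cite[Theorem 3.1]{Meckes} says that
\begin{align}\label{Weyl}
\mathbb{E}|f|^2=\|fD_\emptyset\|^2\qquad\textnormal{for every symmetric polynomial } f .
\end{align}

\begin{lem}\label{Step}
For $\lambda\in\mathsf{S}_m$,
\begin{align*}
Q(w)D_\lambda=\sum_{\mu\in\mathsf{S}_{m+1}:\ \lambda\prec\mu}w^{\s(\mu)-\s(\lambda)}D_\mu .
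\end{align*}
\end{lem}

\begin{proof}
Multiply the $i$-th row of the determinant by $1+wz_i$, for each $i$, and use linearity in the columns:
\begin{align*}
Q(w)D_\lambda=\sum_{\epsilon\in\{0,1\}^N}w^{\s(\epsilon)}\det\Big[z_i^{\lambda'_j+\epsilon_j+N-j}\Big]_{i,j=1}^N .
\end{align*}
If $\lambda'+\epsilon$ fails to be non-increasing, then $\lambda'_j=\lambda'_{j+1}$, $\epsilon_j=0$ and $\epsilon_{j+1}=1$ for some $j$. Columns $j$ and $j+1$ are then equal and the term vanishes. By (\ref{Conjugate}), the other vectors $\lambda'+\epsilon$ are exactly the conjugates of the $\mu\in\mathsf{S}_{m+1}$ with $\lambda\prec\mu$.
\end{proof}

\begin{prop}\label{Count}
$\MoM_N(k,\beta)=\#\left(N\V\cap\mathbb{Z}^d\right)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{Step} $2\beta$ times and take the coefficient of $w^{\beta N}$. This shows that $YD_\lambda$ is the sum of $D_\mu$ over all chains $\lambda\prec\cdots\prec\mu$ of $2\beta$ steps with $\s(\mu)=\s(\lambda)+\beta N$.

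Now multiply $D_\emptyset$ by the factors of $F$ in turn, the $Y$'s first. Each $Y$ adds $2\beta$ rows to the chain and raises the row sum by $\beta N$, as required in (\ref{Constraint}). Each $Q(1)$ adds one row, with no condition on its sum. There are $n$ rows in all, so
\begin{align*}
FD_\emptyset=\sum_{\lambda\in\mathsf{S}_n}b(\lambda)D_\lambda ,
\end{align*}
where $b(\lambda)$ is the number of $N$-balanced integer patterns with top row $\lambda$. By Proposition \ref{Square}, formula (\ref{Weyl}) and orthonormality,
\begin{align*}
\MoM_N(k,\beta)=\|FD_\emptyset\|^2=\sum_{\lambda\in\mathsf{S}_n}b(\lambda)^2 .
\end{align*}
This is the number of $N$-balanced pairs of integer patterns.
\end{proof}

\section{Lattice point count asymptotics}

Let $B=[-\frac12,\frac12]^d$.

\begin{lem}\label{Cube}
There is a point $p\in\mathbb{R}^d$ such that $p+B\subset n^2\V$.
\end{lem}

\begin{proof}
Consider the equally spaced pattern $x^{(m)}_i=\frac n2(n+m+1-2i)$. Its $m$-th row has sum $mn^2/2$, its entries lie in $[\frac n2,n^2-\frac n2]$, and every interlacing inequality holds with a gap of $\frac n2$. Two copies of it form an $n^2$-balanced pair. Let $p$ be the vector of its free entries.

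Move each free entry by at most $\frac12$, and recompute the others from (\ref{Constraint}). These move by at most $\frac{n-1}{2}$, so all entries stay in $[0,n^2]$. An interlacing inequality compares two entries in consecutive rows, and at least one of them is free, because constrained rows have even length. Their difference therefore changes by at most $\frac12+\frac{n-1}2=\frac n2$. So the pair remains $n^2$-balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Lemma \ref{Cube} shows that $\mathfrak{c}(k,\beta)>0$. By Proposition \ref{Count}, the union of unit cubes $A=(N\V\cap\mathbb{Z}^d)+B$ has volume $\MoM_N(k,\beta)$. Since $\V$ is convex, $s\V+t\V=(s+t)\V$ for $s,t\ge0$. Hence
\begin{align*}
A+p\subset N\V+n^2\V=(N+n^2)\V .
\end{align*}
Next, let $y\in(N-n^2)\V+p$. The cube $y+B$ lies in $(N-n^2)\V+n^2\V=N\V$ and contains a lattice point, so $y\in A$. Hence
\begin{align*}
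(N-n^2)\V+p\subset A .
\end{align*}
Taking volumes in the two inclusions gives (\ref{Bounds}), and (\ref{Asymptotics}) follows.
\end{proof}

\section{On the leading order coefficient $\mathfrak{c}(k,\beta)$}

We now recover the integral formula for the volume given in \cite[Section 4]{AK}. Nothing above depends on this section.

\subsection{The volume as the integral of a square}

Let $W^m$ be the set of non-increasing vectors in $[0,1]^m$, with $W^0=\{\emptyset\}$. For $a\in W^m$ and $x\in W^{m+r}$, let $\Vol(x,a)$ be the volume of the set of chains
\begin{align*}
a\prec y^{(m+1)}\prec\cdots\prec y^{(m+r-1)}\prec x .
\end{align*}
For $r=1$ this means $\mathbf{1}(a\prec x)$. Give the slice $\Sigma_j=\{x\in W^{2\beta j}:\s(x)=\beta j\}$ the Lebesgue measure in all coordinates but the last; $\Sigma_0$ is a point of mass one. Put
\begin{align*}
v_0=1,\qquad v_j(x)=\int_{\Sigma_{j-1}}\Vol(x,a)\,v_{j-1}(a)\,da ,
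\end{align*}
where $x\in W^l$ may have any length $l>2\beta(j-1)$.

\begin{prop}\label{Integral}
We have
\begin{align*}
\mathfrak{c}(2q,\beta)=\int_{\Sigma_q}v_q(x)^2\,dx,\qquad \mathfrak{c}(2q+1,\beta)=\int_{W^{(2q+1)\beta}}v_{q+1}(x)^2\,dx .
\end{align*}
\end{prop}

\begin{proof}
The top row $x$ ranges over $\Sigma_q$ for even $k$ and over $W^n$ for odd $k$. Apply Fubini's theorem at each constrained row below it. This shows that the $1$-balanced patterns with top row $x$ have volume $v_q(x)$, respectively $v_{q+1}(x)$, in their remaining free entries. Given $x$, the two patterns of a pair vary independently.
\end{proof}

Multiplying out the squares gives \cite[Proposition 4.1]{AK}, where the measures on the slices are written with delta functions.

\subsection{A determinant for $\Vol(x,a)$}

The volumes $\Vol(x,a)$ were evaluated by Olshanski \cite{Olshanski} in terms of $B$-splines, and this is the form quoted in \cite{AK}. For completeness we prove the evaluation in terms of truncated powers $t_+^{\,l}=t^l\,\mathbf{1}(t>0)$, by the standard induction.

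\begin{prop}
Let $m\ge0$, $r\ge1$ and $a\in W^m$. If no coordinate of $x\in W^{m+r}$ equals a coordinate of $a$, then $\Vol(x,a)$ is the determinant of size $m+r$ whose $i$-th row is
\begin{align*}
\left(\frac{(x_i-a_1)_+^{r-1}}{(r-1)!},\ \dots,\ \frac{(x_i-a_m)_+^{r-1}}{(r-1)!},\ \frac{x_i^{r-1}}{(r-1)!},\ \dots,\ x_i,\ 1\right).
\end{align*}
\end{prop}

\begin{proof}
For any functions $G_1,\dots,G_l$, subtracting consecutive rows gives
\begin{align}\label{Rows}
\det\big[G_1(x_i),\dots,G_l(x_i),1\big]_{i=1}^{l+1}=\det\big[G_j(x_i)-G_j(x_{i+1})\big]_{i,j=1}^{l}.
\end{align}
For $r=1$ the determinant in the statement is therefore $\det[\mathbf{1}(x_i>a_j>x_{i+1})]_{i,j=1}^m$. As $a$ and $x$ are ordered, only the identity permutation can contribute, and we get $\mathbf{1}(a\prec x)$.

To pass from $r$ to $r+1$, write $\Vol(x,a)=\int_{y\prec x}\Vol(y,a)\,dy$. The formula for $\Vol(y,a)$ holds for almost every $y$. Integrate its $i$-th row over $y_i\in[x_{i+1},x_i]$, and apply (\ref{Rows}) with $G_j$ a primitive of the function in the $j$-th column.
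\end{proof}

\begin{rmk}
As an example take $k=3$ and $\beta=1$. On $\Sigma_1$ we have $v_1(\frac12+t,\frac12-t)=2t$. For $x\in W^3$ put $u=x_2-\frac12$ and $h=\min(x_1-\frac12,\frac12-x_3)$. Then $v_2(x)=h^2-u^2$ if $|u|\le h$, and $v_2(x)=0$ otherwise. Proposition \ref{Integral} gives
\begin{align*}
\mathfrak{c}(3,1)=\int_0^{1/2}(1-2h)\int_{-h}^{h}(h^2-u^2)^2\,du\,dh=\frac{1}{2520}.
\end{align*}
\end{rmk}

\end{document}
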